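# Shrink and repair: a short proof that the k-ECSS linear program can be approximated in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalermsook, Huang, Nanongkai, Saranurak, Sukprasert and Yingchareonthawornchai showed that the linear relaxation of the k-edge-connected spanning subgraph problem can be (1+ε)-approximated in randomized Õ(m/ε²) time. We give a much shorter proof.

Our algorithm starts from the all-ones vector and repeatedly divides it by 1+ε. While some cut is violated, it picks one edge of that cut with value below 1, with probability inversely proportional to its cost, and multiplies its value by 1+ε. The analysis uses one potential function. The implementation uses Karger's static tree packing and one segment tree.

## 1. Introduction

Let G = (V,E) be an undirected graph with n vertices, m ≥ 2 edges and costs c_e ≥ 0. Parallel edges are allowed. Write δ(S) for the set of edges with exactly one end in S. A *cut* is a set δ(S) with ∅ ≠ S ⊊ V. For a vector x and an edge set C, write x(C) = Σ_{e∈C} x_e.

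For an integer k ≥ 1, the k-ECSS linear program is

$$
\mathrm{OPT}=\min\{\,c\cdot x \;:\; x(C)\ge k \text{ for every cut } C,\quad 0\le x\le 1\,\}.
$$

We assume that G is k-edge-connected, since otherwise the program is infeasible.

**Theorem 1** (Chalermsook et al. [4]). *For every ε ∈ (0,1] there is a randomized algorithm that runs in Õ(m/ε²) time and, with high probability, outputs a feasible x with c·x ≤ (1+ε)·OPT.*

The output satisfies all constraints exactly. The notation Õ hides only powers of log m, so the time is independent of k and of the costs. As in the earlier proofs, operations on real numbers take unit time.

### Previous proofs

Fleischer [9] approximated this program in Õ(mnk) time for fixed ε. Chekuri and Quanrud [5] obtained Õ(m/ε²) for the program without the constraints x ≤ 1, which gives the Held–Karp bound.

To my knowledge, [4] contains the only previous proof of Theorem 1. In addition to Karger's tree packing, it uses:

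1. a reformulation by knapsack-cover inequalities [3];
2. the primal–dual multiplicative-weights method [10], run in epochs [8];
3. a "minimum normalized free cut" problem, and a range mapping theorem that reduces it to minimum cut under truncated weights;
4. the incremental cut-listing data structure of [5];
5. the decomposition of near-minimum cuts into canonical pieces from [5];
6. a lazy-update data structure that keeps exact, approximate and truncated weights synchronized.

Koh, Weinstein and Yingchareonthawornchai [13] later gave a parallel algorithm with Õ(m/ε⁴) work, up to a logarithmic dependence on the cost ratio. It builds on the reduction of [4] and the canonical cuts of [5].

### What is new

The contribution is a simpler proof. I claim no improvement in running time.

The new part is the algorithm of Section 3 and its analysis. It keeps a single vector, which always lies in [0,1]^E, and compares it directly with an optimal solution. This replaces items 1–3.

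Each repair step changes just one coordinate, so item 6 disappears. It remains only to find a violated cut and sample one of its edges. One segment tree does both, which replaces items 4 and 5. No lemma of [4], [5] or [13] is used.

### Borrowed ideas

- Our rounds correspond to the epochs of [8], and packing trees once per epoch comes from [5].
- Leaving alone the edges of value 1 plays the role of the knapsack covers and truncation in [3, 4].
- Randomized weight updates for positive linear programs appear in [6, 14].
- Choosing with probability inversely proportional to cost goes back to Pitt [15].
- Our potential is a variant of the relative entropy used in online learning [12].
- The sweep in Section 4 is the static minimum-cut sweep of Bhardwaj, Molina Lovett and Sandlund [2], based on heavy paths [16]. We add updates and sampling to it and prove it in full.

## 2. Preliminaries

A cut *2-respects* a spanning tree if it contains at most two edges of the tree. We use the following classical result about static graphs, on which the earlier near-linear algorithms also rely.

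**Theorem 2** (Karger). *Given a connected graph with m edges and positive edge weights, and η ∈ (0,1/2), each of the following can be computed in Õ(m log(1/η)) time with failure probability at most η:*

*(a) a minimum cut;*

*(b) O(log n · log(1/η)) spanning trees such that every cut of weight at most 17/16 times the minimum 2-respects one of them.*

Part (a) is [11, Theorem 7.2]. Part (b) is [11, Theorem 4.1], in the form for near-minimum cuts stated in [1, Theorem 24]. The dependence on η comes from independent repetition.

We first bound the range of the costs.

**Lemma 3.** *In Õ(m) time, with high probability, we can either find a feasible solution of cost 0, or delete edges without changing OPT so that 0 < c(E) ≤ m²·OPT.*

*Proof.* Let b be the least edge cost for which B = {e : c_e ≤ b} forms a k-edge-connected spanning subgraph. Find b by binary search over the sorted costs, using Theorem 2(a). If b = 0, output the indicator vector of B.

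Suppose b > 0. Some cut has at most k−1 edges of cost below b. Every feasible x puts total value at least 1 on the other edges of this cut, so OPT ≥ b. Delete all edges of cost above mb. The remaining edges have total cost at most m²b ≤ m²·OPT.

To see that OPT is unchanged, take a feasible x, and let σ be its total value on the deleted edges. Set those values to 0, and replace x_e by min(1, x_e+σ) for each e ∈ B. This saves at least σmb and costs at most σmb. Each cut loses at most σ on deleted edges. Either one of its B-edges gains σ, or all of its B-edges, of which there are at least k, now have value 1. So the new vector is feasible. ∎

From now on assume 0 < c(E) ≤ m²·OPT, where m is still the original number of edges. By rescaling ε, it suffices to achieve the ratio 1+6ε for ε ≤ 1/16.

## 3. The algorithm

Put

$$
q=1+\varepsilon,\qquad s=\lceil \log_q m^2\rceil,\qquad N=s+\lceil s/\varepsilon+1/\varepsilon^2\rceil=O(\varepsilon^{-2}\log m).
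$$

Call a cut C *violated* if x(C) < k.

> **Algorithm A.** Start with x_e = 1 for all e. Perform N rounds, each consisting of two steps.
>
> **Shrink.** Divide x_e by q for every edge with c_e > 0.
>
> **Repair.** While there is a violated cut C, draw one edge e from {e ∈ C : x_e < 1} with probability proportional to 1/c_e, and *raise* it: x_e ← q·x_e.
>
> Let x^t be the vector after t rounds. Output the cheapest of x^0, …, x^N.

The draw is well defined. Every cut has at least k edges, so a violated cut has an edge of value below 1, and every such edge has positive cost.

Each x_e is an integer power of q and is raised only when it is below 1. Hence x ≤ 1 at all times, and every x^t is feasible.

**Lemma 4.** *However the violated cuts are chosen, even adaptively, Algorithm A performs at most mN raises, and its output has expected cost at most q²·OPT.*

*Proof.* Let r_e be the number of times e has been raised so far. After t shrinks, an edge of positive cost has x_e = q^{r_e−t} ≤ 1, so r_e ≤ t. Edges of cost 0 are never raised. This proves the first claim.

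Fix an optimal solution x\*, and define

$$
\Phi=\sum_{e\in E} c_e\,(x_e-\varepsilon\, r_e\, x^*_e).
$$

Let φ_t be the expectation of Φ after t rounds, and let a_t be the expectation of c·x^t. Since 0 ≤ r_e ≤ t,

$$
-\varepsilon t\cdot \mathrm{OPT}\;\le\;\varphi_t\;\le\;a_t. \tag{1}
$$

*A raise does not increase Φ in expectation.* Condition on the history up to and including the choice of the violated cut C. Let U = {e ∈ C : x_e < 1} and Z = Σ_{e∈U} 1/c_e. An edge e ∈ U is drawn with probability 1/(Z·c_e), and raising it changes Φ by exactly ε·c_e·(x_e − x\*_e). The expected change is therefore

$$
\frac{\varepsilon}{Z}\sum_{e\in U}(x_e-x^*_e)\;\le\;\frac{\varepsilon}{Z}\sum_{e\in C}(x_e-x^*_e)\;<\;0 .
$$

The first inequality holds because x_e = 1 ≥ x\*_e on C∖U. The second holds because x(C) < k ≤ x\*(C).

*A shrink decreases Φ by exactly (ε/q)·c·x*, where x is the vector before the shrink. The number of raises is bounded, so we may add up the expected changes over a round:

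$$
\varphi_{t+1}\;\le\;\varphi_t-\frac{\varepsilon}{q}\,a_t. \tag{2}
$$

Since a_t ≥ φ_t, inequality (2) gives φ_{t+1} ≤ φ_t/q. As φ_0 = c(E) ≤ m²·OPT, we get φ_s ≤ OPT.

Now sum (2) over t = s, …, N−1 and apply the lower bound in (1):

$$
\sum_{t=s}^{N-1}a_t\;\le\;\frac q\varepsilon\,(\varphi_s-\varphi_N)\;\le\;q\Big(\frac1\varepsilon+N\Big)\mathrm{OPT}\;\le\;q^2\,(N-s)\,\mathrm{OPT}.
$$

The last step uses s + 1/ε ≤ ε(N−s). So a_t ≤ q²·OPT for some t, and the output never costs more than x^t. ∎

## 4. Repairing all cuts that 2-respect a tree

The only data structure we need is a segment tree.

**Lemma 5.** *Consider a collection of m^{O(1)} intervals of {1,…,n}, each with a nonnegative weight and a nonnegative rate. Define the load of a point as the total weight of the intervals containing it. After O(n) set-up time, each of the following takes O(log² m) time:*

- *insert or delete an interval;*
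- *find a point of minimum load, together with that load;*
- *given a point j, draw an interval containing j with probability proportional to its rate, provided these rates are not all zero.*

*Proof.* Take a balanced binary tree with leaves 1,…,n. Split each interval in the usual way into the leaf sets of O(log n) nodes, and put a copy of the interval in a *bucket* at each of these nodes. The buckets on the path from the root to j then hold exactly the intervals containing j, once each.

Store each bucket as a balanced search tree with subtree sums of weights and of rates. At each node z store μ(z), defined as the total weight of its bucket plus, if z is not a leaf, the smaller μ-value of its two children. An insertion or deletion changes O(log n) buckets and O(log n) values of μ.

The minimum load is μ(root). Descending to the child of smaller μ at each step finds a point attaining it.

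To draw an interval containing j, choose a bucket on the path to j with probability proportional to its total rate. Then descend that bucket's search tree at random according to the sums of rates. ∎

**Lemma 6.** *Given a spanning tree T and the current vector x, we can perform raises as in Algorithm A until no violated cut 2-respects T. This takes Õ(m+R) time, where R is the number of raises performed.*

*Proof.* **Numbering the vertices.** Root T. Number the vertices 1,…,n in depth-first preorder, always visiting first a child with the most descendants. Let D_u and A_u be the sets of descendants and ancestors of u, both including u.

Along the path from the root to u, the number goes up by exactly 1 at each step to a first child. Any other step at least halves the number of descendants. So A_u is a union of at most 1+log₂n intervals. We can list them in O(log n) time if each vertex stores the top of its chain of first children.

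For an edge e = uv, let P_e be the symmetric difference A_u △ A_v. Then

$$
e\in\delta(D_i)\iff i\in P_e .
$$

Both P_e and its complement are disjoint unions of O(log n) intervals. We compute these intervals for all edges in Õ(m) time.

**Describing the cuts.** For i < j, let C_{ij} = δ(D_i △ D_j) = δ(D_i) △ δ(D_j). The tree edges in C_{ij} are exactly the edges from i and from j to their parents, where the root 1 has no such edge. Every cut contains a tree edge and is determined by the tree edges it contains. So the sets C_{ij} are precisely the cuts that 2-respect T.

Define J_e(i) to be P_e if i ∉ P_e, and the complement of P_e otherwise. Then, for j > i,

$$
e\in C_{ij}\iff \text{exactly one of } i,j \text{ lies in } P_e\iff j\in J_e(i). \tag{3}
$$

**The sweep.** Run through stages i = 1,…,n−1. During stage i, the structure of Lemma 5 holds:

- for each edge e, the intervals of J_e(i), labelled e, with weight x_e, and with rate 1/c_e if x_e < 1 and rate 0 otherwise;
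- one dummy interval {1,…,i}, with weight k and rate 0.

Points j ≤ i have load at least k. By (3), each point j > i has load x(C_{ij}).

While the minimum load is below k, take a point j attaining it, so that C_{ij} is violated. Draw an interval containing j. By (3), its label e has exactly the distribution that Algorithm A prescribes for the cut C_{ij}. Raise e, and *refresh* e by deleting its intervals and inserting up-to-date ones.

When stage i ends, no C_{ij} with j > i is violated. This remains true in later stages, because raises only increase x.

To pass to stage i+1, extend the dummy interval and refresh the edges with J_e(i+1) ≠ J_e(i). These are the edges for which exactly one of i and i+1 lies in P_e. For each edge this happens at only O(log n) values of i, which we list in advance from the endpoints of the intervals of P_e.

In total there are O(m log n + R) refreshes, each taking O(log³ m) time, and O(n+R) other operations on the structure. ∎

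## 5. Proof of Theorem 1

Apply Lemma 3, and run Algorithm A with each repair step implemented as follows. Compute the trees of Theorem 2(b) for the current weights x, with η = 1/(N·m^d) for a constant d as large as desired. Then apply Lemma 6 once to each tree.

**Correctness.** Suppose a round starts with a feasible x. After the shrink, every cut has weight at least k/q. So every violated cut has weight less than q ≤ 17/16 times the minimum. With probability at least 1−η, each violated cut therefore 2-respects one of the trees. Raises create no new violated cuts, so in that case the round ends with a feasible x.

To account for failures, consider an *ideal run*. It uses the same random choices, but it finishes any incomplete repair step by exhaustive search for violated cuts. The ideal run is an execution of Algorithm A. By a union bound over the rounds, the actual run coincides with it with probability at least 1 − Nη = 1 − m^{−d}.

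The output of the ideal run is feasible, so its cost minus OPT is nonnegative. By Lemma 4, this excess has expectation at most (q²−1)·OPT ≤ 3ε·OPT. By Markov's inequality, the output costs at most (1+6ε)·OPT with probability at least 1/2.

Perform ⌈d log₂ m⌉ independent runs and return the cheapest output. With probability 1 − O(m^{−d} log m), all runs coincide with their ideal runs and at least one costs at most (1+6ε)·OPT.

**Running time.** A run has N = O(ε^{−2} log m) rounds. Each round computes and sweeps O(log m · log(m/ε)) trees. The bound of mN raises applies to the actual run too, since its proof used only x ≤ 1. By Theorem 2 and Lemma 6, the total time is Õ(m·ε^{−2}·log(m/ε)). This is Õ(m/ε²) whenever ε ≥ m^{−K}, for any fixed constant K.

If ε < m^{−K} and K is large enough, the budget m/ε² suffices to solve the program exactly. Fix a vertex r, and replace the cut constraints by a flow of value k from r to each other vertex, each flow under capacities x. This gives a program of polynomial size whose matrix has entries 0 and ±1. Tardos's algorithm [17] solves such programs in a number of operations polynomial in their dimensions. This case serves only to remove a factor log(1/ε) from the bound. ∎

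**Consequences.** For k = 1 the constraints x ≤ 1 do not affect the optimum, and 2·OPT is the Held–Karp bound of the shortest-path metric of G (see [5]). So the argument also reproves the Õ(m/ε²) approximation of that bound. The (2+ε)-approximation for integral k-ECSS in [4] uses Theorem 1 only as a black box, so the solver above can be substituted there.
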